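# C-hyperbolicity of the complements of duals of rational plane curves

Claude

*Autonomous unpublished manuscript*

We prove that the complement of the dual of a generic rational plane curve of degree $n$ is C-hyperbolic if and only if $n\ge 9$. The negative half follows from a description of all bounded holomorphic functions on the universal covering for $5\le n\le 8$. For arbitrary immersed rational curves we decide when the complement of the dual is Kobayashi hyperbolic and, for $n\ge7$, when it is almost C-hyperbolic.

## 1. Introduction

A complex manifold is *C-hyperbolic* if, on some unramified covering, the bounded holomorphic functions separate points. It is *almost C-hyperbolic* if, on some covering, they separate each point from all but finitely many others.

Let $C\subset\mathbb P^2$ be an irreducible curve whose dual $C^*$ is immersed, of degree $n$, and put $X=\mathbb P^2\setminus C$. Dethloff and Zaidenberg [7, Theorem 1.1] proved that $X$ is C-hyperbolic if the genus is positive. In genus zero they proved that $X$ is almost C-hyperbolic if $C^*$ is generic and $n\ge5$. More precisely, it suffices that no line has contact of order $\ge n-1$ with a branch of $C^*$ [7, Theorem 3.1].

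We determine when the word "almost" can be removed from the generic statement. From now on $C^*$ is rational and immersed, so $\deg C=2n-2$. "Generic" means outside a proper Zariski closed set.

**1.1. Theorem.** *Let $C^*$ be a generic rational plane curve of degree $n$. Then $X$ is C-hyperbolic if and only if $n\ge9$, that is, $\deg C\ge16$.*

A point of $X$ determines $n$ distinct points on the normalization of $C^*$. Hence the universal covering of $X$ maps to the Teichmüller space $T_{0,n}$. The positive half of Theorem 1.1 is a dimension count. The negative half rests on the following result.

**1.2. Theorem.** *Suppose that $5\le n\le8$ and that $C$ has only nodes and ordinary cusps. Then every bounded holomorphic function on the universal covering of $X$ is the pull-back of a bounded holomorphic function on $T_{0,n}$.*

We also replace the genericity hypothesis of [7] by a necessary and sufficient condition.

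**1.3. Theorem.** *Let $C^*$ be any immersed rational curve of degree $n\ge4$.*

*a) The following are equivalent:*

1. *$X$ is Kobayashi hyperbolic;*
2. *$X$ is complete hyperbolic and hyperbolically embedded in $\mathbb P^2$;*
3. *every line meets $C$ in at least three points;*
4. *$C^*$ is not projectively equivalent to a curve $(z^i:z^j:h(z))$ with $i\in\{0,1\}$, $j\in\{n-1,n\}$ and $\deg h\le n$.*

*b) For $n\ge7$ these conditions hold if and only if $X$ is almost C-hyperbolic. The same is true for $n=5,6$, unless four lines have contact of order $\ge n-1$ with $C^*$.*

The reduction to $\mathrm{PGL}_2$-orbits of binary forms comes from [7], which uses Aluffi and Faber [1]. The fundamental groups of these complements were studied further in [6], and the Liouville property of coverings in [14, 15].

The closest precedent for Theorem 1.2 is due to Lárusson [13]. He used $L^2$ vanishing to extend functions of slow growth from sufficiently ample sections, on coverings of compact manifolds. Here the sections are linear, the base is not compact, and the extension must be bounded. We use estimates of Donnelly–Fefferman type [8, 3], with weights built from Krushkal's formula for the Green function of Teichmüller space [12, 16].

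We do not obtain a classification of all non-generic curves with C-hyperbolic complement. Lemma 3.1 gives a sufficient condition, whose necessity we prove only under the hypotheses of Theorem 1.2.

Section 2 collects background. In Section 3 we deduce Theorem 1.1 from Theorem 1.2 and prove Theorem 1.3. Section 4 contains a vanishing theorem, from which Theorem 1.2 is derived in Section 5.

## 2. Preliminaries

### a) Nets of binary forms

Regard $\mathbb P^n$ as the space of binary forms of degree $n$, acted on by $G=\mathrm{PGL}_2(\mathbb C)$. The discriminant $\Delta$ has degree $2n-2$. The Zariski embedding [7, §2.a] identifies $\mathbb P^2$ with the net $P\subset\mathbb P^n$ of line sections of $C^*$, and $C$ with $P\cap\Delta$. Generic curves correspond to generic planes.

Stratify $\mathbb P^n$ by the multiplicities of the roots. At a form with roots $a_i$ of multiplicities $m_i$, the tangent space to the stratum consists of the forms divisible by $\prod(z-a_i)^{m_i-1}$. Call a linear subspace *transversal* if it is transversal to all strata.

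If $C$ has only nodes and ordinary cusps, as it does for generic $C^*$, then $P$ is transversal. Indeed, a root of multiplicity $m\ge2$ corresponds to a branch of $C$ of multiplicity $m-1$. Transversality at a smooth point, a cusp or a node says respectively that the net has no base point, that $C^*$ is immersed, or that the two tangents are distinct.

For $n\ge4$ put $M=M_{0,n}$ and $T=T_{0,n}$. Then $M=T/\Gamma$, where $\Gamma$ is the pure mapping class group. We have coverings
$$\mathrm{SL}_2\times T\to G\times T\to G\times M\to\mathbb P^n\setminus\Delta .$$
The group of $G\times T$ over $\mathbb P^n\setminus\Delta$ is the full mapping class group $\mathrm{Mod}$.

Let $\widetilde X\subset \mathrm{SL}_2\times T$ and $X_1\subset G\times T$ be the preimages of $X$. By Zariski's hyperplane section theorem, $\widetilde X$ is the universal covering of $X$ for generic $P$. The same holds for every transversal $P$ (see §4.c).

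### b) Bounded functions on coverings

The next lemma is due to Lin [14]; see also [15, §1].

**2.1. Lemma.** *a) Let $f$ be a bounded holomorphic function on a possibly disconnected covering of an irreducible quasiprojective variety. Then the supremum of $|f|$ over a fibre does not depend on the fibre.*

*b) If $P$ is transversal, every bounded holomorphic function on $\widetilde X$ descends to $X_1$.*

*Proof.* The supremum in (a) is a bounded continuous plurisubharmonic (psh) function on a quasiprojective variety, hence constant.

For (b), let $f$ be odd under the central element $-1$. By (a), some sequence of translates of $f$ converges to a function whose modulus attains the value $\sup|f|$. This limit is constant and odd, so $f=0$. ∎

### c) Background on moduli spaces

Let $\sum D_S$ be a simple normal crossing divisor on a projective manifold. Let $\zeta_S$ be the canonical sections, with small norms. Put $\lambda_S=-\log|\zeta_S|^2$ and $\lambda=\prod\lambda_S$. If $\Theta_S$ denotes the curvature of $\mathcal O(D_S)$, then
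$$-i\partial\bar\partial\log\lambda=\sum_S\Big(\frac{i\partial\lambda_S\wedge\bar\partial\lambda_S}{\lambda_S^2}-\frac{\Theta_S}{\lambda_S}\Big).\tag{1}$$
Rescaling the norms changes $\lambda$ by a bounded factor and makes the terms $\Theta_S/\lambda_S$ arbitrarily small.

Adding a Kähler form to (1) gives a complete metric $\omega_0$ of Poincaré type, of finite volume. The functions $\log\lambda_S$ are Lipschitz for it, and the distance to a fixed point is $O(\log\lambda)$. We use the same letters on coverings.

Let $M=M_{0,m+3}$ with $m\ge1$, and let $d$ be the Teichmüller distance on its universal covering $T$. We use the following facts; see [11] for the classical ones.

**(T1)** The distance $d$ is the Kobayashi distance, and $u_y=\log\tanh d(y,\cdot)$ is psh [12, 16].

**(T2)** For each $y$, the Bers embedding realizes $T$ as a pseudoconvex domain in $\mathbb C^m$ with $y$ at the origin. This domain lies between two balls about $0$ whose radii do not depend on $y$. Hence $T$ has uniform local charts and at most exponential volume growth.

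**(T3)** The Teichmüller metric on $M$ is comparable with $\omega_0$. Indeed, $\overline M$ has local coordinates, adapted to the boundary, which are cross-ratios. Apply the Schwarz lemma to the punctured coordinate polydiscs and to the cross-ratios $M\to\mathbb C\setminus\{0,1\}$.

**(T4)** The class $\kappa=K_{\overline M}+\partial\overline M$ is ample. A closed boundary stratum is a product of smaller spaces $\overline M_\nu$, and $\kappa$ restricts to $\sum\kappa_\nu$ on it. The projections to the factors are restrictions of forgetful maps $\overline M\to\overline M_\nu$.

**(T5)** Hyperbolic lengths of closed curves are smooth psh functions on $T$ [17].

## 3. Proofs of Theorems 1.1 and 1.3

**3.1. Lemma.** *If $gX\cap X=\emptyset$ for all $g\in G\setminus\{1\}$, then $X$ is C-hyperbolic. Under the hypotheses of Theorem 1.2 the converse holds.*

*Proof.* The condition says that $X_1\to T$ is injective. Since $T$ is a bounded domain, this gives the first assertion.

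Conversely, let $x,gx\in X$ with $g\ne1$. If $gx\ne x$, then by Theorem 1.2 suitable lifts of these two points to $\widetilde X$ cannot be separated. Their images are distinct in every covering of $X$, so $X$ is not C-hyperbolic.

Suppose $gx=x$. Then $g$ defines an element of $\mathrm{Mod}$ which moves a point of $X_1$ within its fibre over $T$, and so does each conjugate of this element. If bounded functions separate the points of $\widetilde X/H$, it follows that $-1\in H$ and that $H/\pm1$ contains the normal closure of $g$. We show that this closure has finite index. Then $\widetilde X/H$ is quasiprojective, which is absurd.

The element $g$ is a rotation, of some order $k$. Replacing it by a power, we may take the angle to be $2\pi/k$. There is an arc $e$ joining two roots of $x$ such that $e$ and $ge$ have at most one endpoint in common and are otherwise disjoint. If the roots contain two free orbits, lift an arc joining their images in $\mathbb P^1/\langle g\rangle$. Otherwise $k\ge n-2\ge3$, and we join two consecutive points of the free orbit.

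Since $n\ge5$, some arc $e'$ between roots meets $e$ in exactly one endpoint and misses $ge$. Modulo the normal closure of $g$, the half-twists about $e$ and $ge$ coincide. So those about $e$ and $e'$ both commute and satisfy the braid relation, and therefore coincide. All pairs of adjacent half-twists are conjugate, so the quotient is cyclic. It is finite because $\mathrm{Mod}$ has finite abelianization. ∎

**Proof of Theorem 1.1.** The elements of $G$ of order $k\ge2$ form a two-dimensional family. The reduced divisors invariant under one of them depend on at most $\lfloor n/k\rfloor$ parameters, with equality for $k=2$. As stabilizers are finite, the reduced divisors with nontrivial stabilizer form a constructible set of dimension $2+\lfloor n/2\rfloor$.

A generic plane meets this set if and only if $2+\lfloor n/2\rfloor\ge n-2$, that is, $n\le8$. By Lemma 3.1, $X$ is not C-hyperbolic for $5\le n\le8$.

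Let $n\ge9$. The pairs $(x,gx)$ with $x\ne gx$ depend on at most $n+3$ parameters. Containing a given pair imposes $2(n-2)>n+3$ conditions on a plane. So a generic plane contains no such pair, and no reduced divisor with nontrivial stabilizer. By Lemma 3.1, $X$ is C-hyperbolic.

For $n=4$, the nonempty fibres of $\widetilde X\to T$ are algebraic of positive dimension, and bounded functions are constant on their components. For $n\le3$ the group $\pi_1(X)$ is finite. ∎

Now let $C^*$ be any immersed rational curve with $n\ge4$. Call $x\in P$ *special* if it has a root of multiplicity $m\ge n-1$. Since $C^*$ is immersed, exactly one member of $P$ has a multiple root at a given point. A root of multiplicity $m$ contributes $m-2$ to the Wronskian of the net, which has degree $3(n-2)$. Hence there are finitely many special points: at most four if $n=5,6$, and at most three if $n\ge7$.

**3.2. Lemma.** *Let $A\ne C$ be an irreducible curve in $P$ such that $A\cap X$ lies in one $G$-orbit. Then all points of $A\cap C$ are special. If there are at most two of them, or at most three and $n\ge5$, then $A$ is a line meeting $C$ in exactly two points.*

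*Proof.* Along a branch of $A$ the cross-ratios of the roots are constant. So two roots cannot collide while two others stay away from them. This proves the first assertion.

Let $x\in A\cap C$ have the root $0$ with multiplicity $m\ge n-1$. A branch of $A$ at $x$ has the form
$$x+\alpha_1(t)f_1+\alpha_0(t)f_0,\qquad f_1=z+O(z^2),\quad f_0=1+O(z).$$
Its multiplicity is $k=\min(k_0,k_1)$, where $k_i=\operatorname{ord}\alpha_i$. Put $\rho=\min\big(k_1/(m-1),\,k_0/m\big)$, so that $\rho\le k/(m-1)$.

After the substitution $z=t^\rho v$, the $m$ small roots tend to the roots of a trinomial $v^m+c_1v+c_0\ne v^m$. Such a trinomial has at most one multiple root, and that root is double. A double root would make a cross-ratio degenerate. So the roots are simple, and the discriminant has order $m(m-1)\rho\le nk$ on the branch. By Bézout's theorem,
$$(2n-2)\deg A\le n\sum_{x\in A\cap C}\operatorname{mult}_xA.\tag{2}$$

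If $A$ is not a line, any two of its multiplicities add up to at most $\deg A$. The sum in (2) is then at most $\deg A$ for two points, and at most $\frac32\deg A$ for three. Both contradict (2) under our hypotheses.

Thus $A$ is a line, and (2) shows that it contains at least two special points. Each contributes at least $n-2$ to the Wronskian of the pencil $A$, which has degree $2n-2$. For $n\ge5$ there cannot be three. ∎

**Proof of Theorem 1.3.** The implications (2)⇒(1)⇒(3) are clear.

By the first assertion of Lemma 3.2, applied to a general line, $X$ is not contained in an orbit. An entire curve in $X$ lifts to $X_1$ and has constant image in $T$. So it lies in a curve $A$ as in the lemma, and $A\cap C$ has at most two points by Picard's theorem. Therefore (3) excludes entire curves.

The Wronskian of the net has at least three distinct zeros. So $C$ has at least three cuspidal branches, and its smooth locus is hyperbolic. This and the absence of entire curves imply (2), by [7, Lemma 2.2].

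If (4) fails, the pencil $\langle z^i,z^j\rangle$ violates (3). Conversely, a line violating (3) contains an entire curve of $X$, so Lemma 3.2 applies to it. It has exactly two singular members, both special, and we place their multiple roots at $0$ and $\infty$. The Wronskian of this pencil has no other zeros. Hence the pencil has no other base points or ramification points, and the two members are monomials. Thus (4) fails.

Under the hypotheses of (b) there are at most three special points. Then (3) and Lemma 3.2 show that $X_1\to T$ has finite fibres, so $X$ is almost C-hyperbolic. Conversely, an almost C-hyperbolic manifold contains no entire curve. ∎

*Remark.* The generic polynomial curves of [7, Example 3.4], which the criteria of [7] do not cover, have exactly one special point when $n\ge5$. The complements of their duals are therefore almost C-hyperbolic.

## 4. Teichmüller spaces and a vanishing theorem

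### a) Weights

In this subsection $T=T_{0,m+3}$. All constants are independent of the points $x,y\in T$.

The first lemma is a simple upper bound. For closed surfaces, precise asymptotics are given in [2].

**4.1. Lemma.** $\#\{\gamma\in\Gamma: d(y,\gamma x)\le\rho\}\le(\lambda(x)\lambda(y))^{O(1)}e^{2m\rho}$.

*Proof.* By (T3) we may take $x=y$ to be a fixed point. Choose a pants decomposition $a_1,\dots,a_m$, and simple curves $b_j$ meeting $a_j$ and no other $a_k$. For a multicurve $a$, let $|a|$ be the sum of its intersection numbers with a fixed filling set of simple curves.

Extremal lengths change by at most the factor $e^{2\rho}$, and $i(a,b)^2\le\operatorname{Ext}(a)\operatorname{Ext}(b)$. So every $\gamma$ being counted satisfies $|\gamma a_j|,|\gamma b_j|\le r$, where $r=O(e^\rho)$.

Two such elements with the same curves $\gamma a_j$ differ by powers $k_j$ of the Dehn twists about these curves. The twist inequality [9, Prop. 3.4] states that
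$$\big|\,i(\mathrm{tw}_a^kb,c)-|k|\,i(a,b)\,i(a,c)\,\big|\le i(b,c).$$
It gives $|k_j|\,|\gamma a_j|\le2r$. So, up to a constant factor, these elements are no more numerous than the multicurves $\sum k_j\gamma a_j$ with $1\le k_j\le r/|\gamma a_j|$.

Such a multicurve determines the curves $\gamma a_j$ and has size at most $mr$. By Dehn–Thurston coordinates there are $O(r^{2m})$ multicurves of that size. ∎

**4.2. Lemma.** *For each $\eta>0$ there are a constant $c$ and smooth functions $\varphi_y$ on $T$ such that*
$$|\varphi_y-2d(y,\cdot)|\le c,\qquad i\partial\varphi_y\wedge\bar\partial\varphi_y-\eta\omega_0\le i\partial\bar\partial\varphi_y\le c\,\omega_0 .$$

*Proof.* The function $\varphi=-\log(-\max(u_y,-1))$ is uniformly Lipschitz and equals $2d(y,\cdot)+O(1)$. By (T1) it satisfies $i\partial\varphi\wedge\bar\partial\varphi\le i\partial\bar\partial\varphi$.

We apply Richberg's regularization [5, Ch. I, §5.E] in a uniform atlas of bounded multiplicity. In each chart, convolve at scale $\varepsilon$ and subtract $c'\varepsilon|z|^2$, with $c'$ large and fixed. Then take the regularized maximum at scale $\varepsilon$.

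Convolution and the regularized maximum preserve the differential inequality, by convexity. The subtracted terms cause an error $O(\varepsilon)\omega_0$. The second derivatives of the result are $O(1/\varepsilon)$. ∎

Fix a smooth metric on $\kappa$ over $\overline M$, with curvature $\Theta$.

**4.3. Lemma.** *Let $0<t<1$ and $a>\max(0,\,m-(m+1)t)$. There are smooth positive functions $w_y$ on $T$ with $i\partial\bar\partial\log w_y\ge-\Theta$ such that, for each fixed $\rho$:*

*(i) if $d(y,y')\le\rho$, then $w_{y'}=O(w_y)$ and $w_y(y')\ge\lambda(y)^{-O(1)}$;*

*(ii)* $\displaystyle\sum_{\gamma\in\Gamma}\ \sup_{\mathbb B(\gamma x,\rho)}w_y^t\,e^{-2a\,d(y,\cdot)}\le(\lambda(x)\lambda(y))^{O(1)}$.

*Proof.* Choose $0<a'<1$ and $b>m$ with $a\ge b(1-t)-a't$.

We use Berndtsson's estimate [3, 4]. On a pseudoconvex domain let $\Phi$ and $-e^{-\Psi}$ be psh, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\Psi$. Then $\alpha=\bar\partial v$ with
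$$\int|v|^2e^{a'\Psi-\Phi}\le c(a')\int He^{a'\Psi-\Phi}.$$

Apply it in the Bers embedding centred at $y$, with $\Psi=-\log(-u_y)$, $\Phi=(2m+1)u_y$ and $\alpha=\bar\partial\chi(\Psi)$. Here $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. By (T2), $u_y=\log|z|+O(1)$, so $v(0)=0$. The holomorphic $m$-form $\theta_y=(\chi(\Psi)-v)\,dz$ satisfies
$$\int_T|\theta_y|_{\omega_0}^2\,e^{2a'd(y,\cdot)}\,dV=O(1).$$
By the Cauchy estimates, $|\theta_y|_{\omega_0}$ is bounded below on a ball about $y$ of a fixed radius $r_0$.

Take a maximal $r_0$-separated set $\{y_j\}$ and a large constant $A$, and put
$$w_y=\sum_je^{-A\,d(y,y_j)}|\theta_{y_j}|^2 .$$
The norm here is that of $\kappa$; it differs from the $\omega_0$-norm by a factor $\lambda^{\pm O(1)}$. The curvature inequality and (i) follow.

By the mean value inequality and Lemma 4.1, both sums
$$\sum_\gamma\sup_{\mathbb B(\gamma x,\rho)}w_y\,e^{2a'd(y,\cdot)},\qquad\sum_\gamma e^{-2b\,d(y,\gamma x)}$$
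are at most $(\lambda(x)\lambda(y))^{O(1)}$. Hölder's inequality with exponents $1/t$ and $1/(1-t)$ gives (ii). ∎

### b) An $L^2$ estimate

The following is a variant of the estimate of Donnelly and Fefferman [8].

**4.4. Lemma.** *Let $(\Omega,\omega)$ be a complete Kähler manifold of dimension $N$, let $(V,H)$ be a Hermitian holomorphic bundle, and let $\varphi$ be smooth with $|\bar\partial\varphi|_\omega\le1$. Suppose that the dual of $(V,He^{p\varphi})$ has curvature $\ge p\,\omega$ in the sense of Nakano. Let $0\le a<p$ and $j\le N-p$. Then, for the metric $He^{-a\varphi}$, every $\bar\partial$-closed $L^2$ form $\alpha$ of type $(0,j)$ equals $\bar\partial\beta$ with $\|\beta\|\le\frac2{p-a}\|\alpha\|$. For $j=0$ this means $\alpha=0$.*

*Proof.* For the metric $He^{p\varphi}$, the Bochner–Kodaira inequality gives
$$\|(\bar\partial+\bar\partial^*)v\|^2\ge p(N-j)\|v\|^2\ge p^2\|v\|^2$$
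for compactly supported $(0,j)$-forms $v$.

Multiplication by $e^{(p+a)\varphi/2}$ is an isometry onto the $L^2$ space of $He^{-a\varphi}$. Under it the two operators $\bar\partial+\bar\partial^*$ differ by $\frac{p+a}2\big(\bar\partial\varphi\wedge+(\bar\partial\varphi\wedge)^*\big)$, which has norm at most $\frac{p+a}2$. So the second operator is bounded below by $\frac{p-a}2$. Completeness and the usual duality argument finish the proof. ∎

### c) A finite covering of the moduli space

Let $n\ge5$, put $N=n-3$, and let $P$ be transversal. By Bertini's theorem, a generic linear space $Z\cong\mathbb P^N$ containing $P$ is transversal. The forms with at most two distinct roots have codimension $N+1$, so $Z$ contains none.

Let $\mathbb P^1[n]=\overline M_{0,n}(\mathbb P^1,1)$ be the Fulton–MacPherson space [10]. Its boundary has simple normal crossings. The component $D_S$ describes a collision of the points indexed by $S$, where $|S|\ge2$.

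Let $\widehat P\subset\widehat Z$ be the preimages of $P\subset Z$. Each open boundary stratum maps submersively onto a stratum of $\mathbb P^n$. Hence $\widehat P$ and $\widehat Z$ are smooth and transversal to all boundary strata. In particular, the topology of the pair $(\widehat P,\text{boundary})$ is constant over the connected family of transversal planes. This justifies the last assertion of §2.a.

Over the forms with at least three distinct roots, the map $\mathbb P^1[n]\to\overline M$ is smooth. Its fibres there are finite unions of free $G$-orbits, and the boundary is the preimage of the boundary. Since $G$ is affine, the restriction
$$\mu:\widehat Z\to\overline M$$
is finite. We keep the names $D_S$ and $\kappa$ for the pull-backs to $\widehat Z$. Thus $\kappa$ is ample on $\widehat Z$.

Let $L$ be the pull-back of $\mathcal O_{\mathbb P^n}(1)$. The canonical class of $\mathbb P^1[n]$ is $-2L+\sum(|S|-2)D_S$, and $(n-1)L=\sum\binom{|S|}2D_S$. The tangent bundle along the $G$-orbits is trivial. Therefore, on $\widehat Z$,
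$$\kappa=NL-E,\qquad\text{where } E=\sum_S\binom{|S|-1}2D_S.\tag{3}$$

Let $Z^\circ=\widehat Z\setminus\bigcup D_S$ and $Y=Z^\circ\times_MT$. This is the preimage of $Z$ in $G\times T$. It is a connected $\Gamma$-covering of $Z^\circ$, and it contains $X_1$. The loops around boundary components through a point act as independent Dehn twists. Hence $(Y,\omega_0)$ has bounded geometry.

### d) Cohomology with moderate growth

Let $V$ be a holomorphic vector bundle on $\widehat Z$ with a smooth metric. For a real divisor $R=\sum r_SD_S$ put $|\zeta_R|=\prod|\zeta_S|^{r_S}$. A $V$-valued $(0,j)$-form $\alpha$ on $Y$ is *moderate with poles $R$* if
$$\int_{\mathbb B(y,1)}\big(|\alpha|^2+|\bar\partial\alpha|^2\big)\,|\zeta_R|^2\,dV\le\lambda(y)^{O(1)}\qquad\text{for all }y\in Y .$$
Imposing this condition locally over $\widehat Z$ gives a complex $\mathcal A(V,R)$ of fine sheaves on $\widehat Z$. Write $H^j(V,R)$ for the cohomology of its global sections.

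For a set $\sigma$ of boundary components and numbers $\delta_S>0$, define $\mathcal A_\sigma$ inductively by $\mathcal A_\emptyset=\mathcal A$ and
$$\mathcal A_{\sigma\cup\{S\}}(V,R)=\operatorname{Cone}\big(\mathcal A_\sigma(V,R)\to\mathcal A_\sigma(V,R+\delta_SD_S)\big).$$
This complex is exact off $D_\sigma=\bigcap_{S\in\sigma}D_S$. So its cohomology $H_\sigma^j(V,R)$ may be computed on any neighbourhood of $D_\sigma$, with or without compact supports. We write $H_S^j$ when $\sigma=\{S\}$. All this extends to bounded complexes $V$.

We say that $H^j_\sigma(V,\cdot)$ *vanishes near $R$* if $H_\sigma^j(V,R')=0$ for all $R'$ close to $R$ and all small $\delta_S$.

**4.5. Lemma.** *Let $E'$ be an effective real boundary divisor with no component in $\sigma$. Suppose that $H^q_\sigma$ vanishes near $R+E'$. Suppose also that $H^{q-1}_{\sigma\cup\{S\}}$ vanishes near every point of the segment $[R,R+E']$, for each component $D_S$ of $E'$. Then $H_\sigma^q$ vanishes near $R$.*

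*Proof.* Join $R'$ to $R'+E'$ by a fine staircase, raising one coefficient at a time. By the exact sequence of a cone, each step is injective on $H^q_\sigma$. ∎

The stratum $D_\sigma$ is finite over a product $\prod\overline M_\nu$. We keep only the factors of dimension $m_\nu\ge1$, so $\sum m_\nu=\dim D_\sigma$.

Suppose that $V$ is defined near $D_\sigma$ and that $V|_{D_\sigma}$ is a direct sum of line bundles $V_k$. Call $(V,R)$ *$q$-good along $\sigma$* if there are numbers $t_\nu\in(0,1)$ such that all classes $-V_k-R-\sum t_\nu\kappa_\nu$ are nef on $D_\sigma$, and
$$\sum_\nu\max\big(0,\ m_\nu-(m_\nu+1)t_\nu\big)<\dim D_\sigma-q.\tag{4}$$
We call the left side of (4) the *defect*. The case $\sigma=\emptyset$, $D_\sigma=\widehat Z$ is included.

**4.6. Proposition.** *If $(V,R)$ is $q$-good along $\sigma$, then $H_\sigma^q(V,\cdot)$ vanishes near $R$.*

*Proof.* Decrease the $t_\nu$ slightly. By (T4) the nef classes become ample, and they stay ample when $R$ is perturbed. So what follows applies to each of the $2^{|\sigma|}$ divisors occurring in the cone.

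Put $p=\dim D_\sigma-q$. Choose numbers $a_\nu$ larger than the corresponding terms of (4), with $a=\sum a_\nu<p$.

*Step 1: the domain.* If $\sigma=\emptyset$, put $\Omega=Y$ and $\psi=0$.

Otherwise, near $D_\sigma$ the punctured sphere carries a short multicurve $c=\bigcup_{S\in\sigma}c_S$, of length $\ell$. The sets $\{\ell<\varepsilon\}$ are the traces on $Z^\circ$ of a basis of neighbourhoods of $D_\sigma$. Fix a small $\varepsilon$, and let $\Omega$ be any component of the preimage of this set in $Y$. The isotopy class of $c$ is constant on $\Omega$. So the stabilizer of $\Omega$ lies in the stabilizer $\Gamma_c$ of $c$.

Let $\psi$ be a convex increasing function of $\ell$ which vanishes for $\ell\le\varepsilon/2$ and equals $-\log(\varepsilon-\ell)+\text{const}$ near $\varepsilon$. By (T5), $\omega_1=\omega_0+i\partial\bar\partial\psi$ is a complete Kähler metric on $\Omega$.

*Step 2: the weights.* Fix $y\in\Omega$. The forgetful maps $Y\to T_\nu$ are Lipschitz. Pull back by them the functions of Lemmas 4.2 and 4.3, centred at the images of $y$ and with parameters $t_\nu,a_\nu$. Call the results $\varphi_\nu$ and $w_\nu$, and put $\varphi=\sum(a_\nu/a)\varphi_\nu$. By convexity, for any prescribed $\eta>0$ we can arrange that
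$$i\partial\varphi\wedge\bar\partial\varphi-\eta\omega_0\le i\partial\bar\partial\varphi\le O(1)\,\omega_0.$$

For $S\in\sigma$, choose two punctures on each side of $c_S$ which are separated in the adjacent piece of the complement of $c$. Forgetting the other punctures gives a map $\tau_S$ from $Y$ to the upper half-plane $T_{0,4}$. We normalize it so that the twist about $c_S$ acts as a translation by $2$. The twists about the other components of $c$ act trivially. Put
$$h_S=\frac{\operatorname{Im}\tau_S(y)}{\tau_S-\overline{\tau_S(y)}},\qquad W_y=e^{-a\varphi}\prod_\nu w_\nu^{t_\nu}\prod_{S\in\sigma}|h_S|^2.$$

The function $\log|h_S|$ is Lipschitz, both in the variable and in $y$. The sum of $|h_S|^2$ over an orbit of the twist is $O(1+\operatorname{Im}\tau_S(y))\le\lambda(y)^{O(1)}$. The kernel of $\Gamma_c\to\prod\Gamma_\nu$ is generated by the twists. Summing first over this kernel and then using Lemma 4.3(ii), we get
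$$\sum_{\gamma\in\Gamma_c}\ \sup_{\mathbb B(\gamma x,1)}W_y\le(\lambda(x)\lambda(y))^{O(1)}.\tag{5}$$
Moreover, $W_y\ge\lambda(y)^{-O(1)}$ on $\mathbb B(y,1)$. The weights $W_y$ and $W_{y'}$ are uniformly comparable when $y$ and $y'$ are at bounded distance.

*Step 3: solving $\bar\partial$.* For $A\ge1$, give $V$ on $\Omega$ the metric
$$H=|\cdot|^2\,|\zeta_R|^2\,\lambda^{-A}e^{\psi}\prod w_\nu^{t_\nu}\prod|h_S|^2 .$$
After replacing it by a uniformly equivalent metric, its dual has Nakano curvature at least $c_0\,\omega_1$, for some $c_0>0$.

To see this, use ampleness to choose metrics on the $V_k$ that give positivity along $D_\sigma$, and extend their direct sum to a neighbourhood. By (1), one factor $\lambda^{-1}$ supplies positivity of Poincaré type in the directions normal to all boundary components. The errors caused by the extension tend to zero in $\omega_0$-norm as we approach $D_\sigma$, and are absorbed by taking $\varepsilon$ small. The remaining power of $\lambda$ costs arbitrarily little after rescaling its norms, so $\varepsilon$ does not depend on $A$. Finally, $\log|h_S|$ is pluriharmonic.

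Now Lemma 4.4 applies with $\omega=i\partial\bar\partial\varphi+2\eta\,\omega_1$, provided $2p\eta\le c_0$. This metric is uniformly comparable with $\omega_1$. So the $L^2$ Dolbeault complex on $(\Omega,\omega_1)$ with weight $|\zeta_R|^2\lambda^{-A}e^\psi W_y$ is exact in degrees $\le N-p=q+|\sigma|$.

The iterated cone of these complexes, with differential $D$, is therefore exact in degrees $\le q$. The bounds for the solutions, in the graph norm $\|\cdot\|_y$, are independent of $y$.

*Step 4: patching.* Represent a class in $H^q_\sigma$ by a moderate cocycle $\alpha$ supported where $\psi=0$. Since $Z^\circ$ has finite volume, (5) shows that $\|\alpha|_\Omega\|_y\le\lambda(y)^{O(1)}$ when $A$ is large.

Cover the preimage of a much smaller neighbourhood of $D_\sigma$ (all of $Y$ if $\sigma=\emptyset$) by unit balls $\mathbb B_i$ on which $\psi=0$. Take the covering of bounded multiplicity, with centres $y_i$, and take a partition of unity $\chi_i$ with bounded gradients. Let $\check\delta$ be the Čech differential of its nerve.

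By Step 3 we can successively solve
$$Db_i^0=\alpha,\qquad Db^k=\check\delta b^{k-1}.$$
Here $b^k_{i_0\dots i_k}$ has degree $q-1-k$ and is defined on the whole component $\Omega$ containing $y_{i_0}$. Its $\|\cdot\|_{y_{i_0}}$-norm is at most $\lambda(y_{i_0})^{O(1)}$. This is possible because the norms for neighbouring centres are comparable. The complex is bounded below, so $b^k=0$ for large $k$.

Restrict each $b^k_{i_0\dots i_k}$ to the intersection of the corresponding balls. There it satisfies the moderate bound, by the lower bound for $W_y$. Put $(Jb)_{i_1\dots i_k}=\sum_i\chi_ib_{i\,i_1\dots i_k}$, and define by descending induction
$$e^k=b^k-DJe^{k+1}.$$
Since $\check\delta J+J\check\delta=1$, induction gives $\check\delta e^k=Db^{k+1}-De^{k+1}=0$. So the $e_i^0$ glue to a moderate primitive of $\alpha$ over a neighbourhood of $D_\sigma$. ∎

## 5. Proof of Theorem 1.2

We keep the notation of §4.c, with $2\le N\le5$. By Lemma 2.1 it suffices to consider a bounded holomorphic function $f$ on $X_1$. We first extend it to $Y$, and then show that the extension descends to $T$. For $N=2$ we have $Y=X_1$, and only the last step is needed.

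For $N\ge3$, the submanifold $\widehat P\subset\widehat Z$ is cut out by $N-2$ sections of $L$. Consider the Koszul complex
$$K_{N-2}\to\dots\to K_1\to K_0=\mathcal O,$$
where $K_q$ is a sum of copies of $L^{-q}$. Let $\mathcal K$ be its part with $q\ge2$, with $K_2$ placed in degree $0$.

**5.1. Lemma.** *Let $1\le q\le N-2$ and $\frac{q-1}N<s\le\frac qN$. Then $H^q(L^{-q},\cdot)$ vanishes near $sE$.*

*Proof.* By (3),
$$qL-sE=s\kappa+(q-sN)L.\tag{6}$$
For $s=q/N$ take $\sigma=\emptyset$ and $t=s$. The defect is $N-q-q/N<N-q$, so Proposition 4.6 applies.

For any $s$ in the stated range take $\sigma=\{S\}$, with all $t_\nu$ equal to $t=\min(s,\frac12)$. Then $t>\frac{q-1}N$, and the defect is at most $N-1-Nt<(N-1)-(q-1)$. So $H_S^{q-1}$ vanishes near $sE$. Lemma 4.5 finishes the proof. ∎

**5.2. Lemma.** *For $s$ slightly larger than $1/N$ we have $H^1(K_1,sE)=0$ and $H^2(\mathcal K,sE)=0$.*

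*Proof.* Lemma 5.1 gives the first assertion, and also the second when $N\le4$.

Let $N=5$, so that $\mathcal K=[K_3\to K_2]$. By Lemma 5.1, both $H^2(K_2,\cdot)$ and $H^3(K_3,\cdot)$ vanish near $sE$ for $s$ slightly larger than $2/5$. Hence so does $H^2(\mathcal K,\cdot)$. By Lemma 4.5 it remains to prove the following.

*Claim. For $\frac15<s\le\frac25$ and $3\le|S|\le6$, the group $H_S^1(\mathcal K,\cdot)$ vanishes near $sE$.*

Put $k=|S|$. Then $D_S=F\times B$, where $F=\overline M_{0,k+1}$, and $B\subset\mathbb P^1[9-k]$ has dimension $b=6-k$. We have $\kappa=\kappa_F+\kappa_B$ on $D_S$.

By (6), the pair $(L^{-2},sE)$ is $1$-good along $S$: with $t_\nu=s$ the defect is at most $4-5s<3$. So the claim holds whenever $H^2_S(L^{-3},\cdot)$ vanishes near $sE$.

If $k\ge5$, then $D_S$ misses $\widehat P$. Near $D_S$ the Koszul complex is then exact, and we may replace $\mathcal K$ by the vector bundle $K=\ker(K_1\to\mathcal O)$.

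*Case $k=6$.* Here $B$ is finite, so $K$ and $L$ are trivial on $D_S$. There $-sE=s\kappa$, and the defect is $4-5s<3$. So $(K,sE)$ is $1$-good.

*Case $k=5$.* Let $\mathbf Z\supset\mathbf P$ be the vector spaces underlying $Z\supset P$. Taking fourth partial derivatives gives a map
$$\mathbf Z\otimes\mathcal O_{\mathbb P^1}\to\mathcal O(4)^{\oplus5}.$$
Its kernel at $a$ consists of the forms divisible by $(z-a)^5$. The map is surjective. Otherwise some form in $Z$ would be divisible by $(z-a)^6$, and $Z$ would not be transversal at that form.

The kernel is therefore $\mathcal O(-20)$. Hence $B/\mathfrak S_3=\mathbb P^1$, parametrized by the multiple root $a$, and $L$ has degree $20$ on this line. We measure all degrees on it.

The class $\kappa_B$ is pulled back by the cross-ratio of $a$ and the three other roots. It has degree one in each of these four variables, whereas $L$ has degree five in $a$. So $\deg\kappa_B=16$, and $\deg E=84$ by (3).

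The bundle $K^*\otimes L^{-1}=\big((\mathbf Z/\mathbf P)\otimes\mathcal O\big)/L^{-1}$ is a quotient of $\mathcal O(4)^{\oplus5}$. Hence $K^*$ splits into line bundles of degree at least $24$.

If $s\le\frac14$, then $24-84s\ge3$. Take $t_F=s$ and $t_B=\frac3{16}$. The defect is $3-4s+\frac58<3$, so $(K,sE)$ is $1$-good.

If $s>\frac14$, apply (6) to $L^{-3}$ and take $t_F=s$, $t_B=\frac12$. The defect is $3-4s<2$, so $(L^{-3},sE)$ is $2$-good.

*Cases $k=3,4$.* Formula (3) for $9-k$ points reads $\kappa_B=bL_B-E_B$. The class $L-L_B$ is nef, because $L$ counts the collided point $k$ times and $L_B$ counts it once.

The divisor $E_B$ is the restriction of an effective boundary divisor $E'$ of $\widehat Z$. Its components are divisors $D_{S'}$ with $S'$ disjoint from $S$ or strictly containing $S$. For $0\le u\le\frac12-s$ we have, on $D_S$,
$$3L-sE-uE'=s\kappa_F+(s+u)\kappa_B+\big[(3-5s)L-ubL_B\big].$$
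The bracket is nef, since $ub\le\frac32-3s\le3-5s$.

For $u=\frac12-s$ take $t_F=s$ and $t_B=\frac12$. The defect is $2-2s$ if $k=3$, and $\frac52-3s$ if $k=4$. Both are less than $2$. So $H_S^2(L^{-3},\cdot)$ vanishes near $sE+(\frac12-s)E'$.

For any $u$ in the range, and any component $D_{S'}$ of $E'$, the stratum $D_S\cap D_{S'}$ has dimension $3$. Its image in $\overline M$ has at least two factors of positive dimension. With all $t_\nu=s$, the defect is at most $3-5s<2$. So $H^1_{\{S,S'\}}(L^{-3},\cdot)$ vanishes near $sE+uE'$.

By Lemma 4.5, $H_S^2(L^{-3},\cdot)$ vanishes near $sE$. This proves the claim and the lemma. ∎

**5.3. Lemma.** *The function $f$ extends to a bounded holomorphic function $\tilde f$ on $Y$.*

*Proof.* Let $\mathcal B$ be the sheaf on $\widehat Z$ of holomorphic functions on preimages in $Y$ that are bounded over compact sets. Let $\mathcal B_P$ be the corresponding sheaf for $X_1\to\widehat P$. Thus $f\in H^0(\mathcal B_P)$.

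By transversality, near a point of $\widehat P$ there are coordinates $x_1,x_2,l_1,\dots,l_{N-2}$ in which the $l_j$ are the equations of $\widehat P$ and the boundary lies in $\{x_1x_2=0\}$. The covering is a product in the variables $l_j$. Division by these variables shows that $K_\bullet\otimes\mathcal B$ is a resolution of $\mathcal B_P$.

Take $s$ as in Lemma 5.2. Under the map $K_\bullet\otimes\mathcal B\to\mathcal A(K_\bullet,sE)$, the section $f$ gives a total cocycle $(\alpha_0,\dots,\alpha_{N-2})$. Here $\alpha_q$ is a moderate $K_q$-valued $(0,q)$-form.

Since $H^2(\mathcal K,sE)=0$, subtracting a coboundary removes the components with $q\ge2$. Since $H^1(K_1,sE)=0$, a second coboundary removes $\alpha_1$. What remains is a holomorphic function $\tilde f$ on $Y$, moderate with poles $sE$.

On $Y$, the Koszul–Dolbeault complex of locally square integrable forms is quasi-isomorphic to $\mathcal O_{X_1}$. Cohomologous cocycles therefore define the same function on $X_1$, and $\tilde f|_{X_1}=f$.

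Let $v$ be the supremum of $|\tilde f|$ over the fibres of $Y\to Z\setminus\Delta$. It is finite, continuous and psh. Consider a form in $Z$ whose only multiple root is double. It is not in the image of $E$, so near it $v$ grows at most like a power of $-\log\operatorname{dist}(\cdot,\Delta)$. By the maximum principle, applied to $\log v+\varepsilon\log|\text{discriminant}|$, the function $v$ is bounded there and extends.

The remaining points of $Z\cap\Delta$ have codimension two in $Z$. Hence $v$ extends to a psh function on $Z\cong\mathbb P^N$, and is constant. ∎

**End of the proof.** We argue as in Myrberg's classical example. The map $Y\to T$ is a connected finite branched covering.

The function $\tilde f(y)-\tilde f(y')$ is bounded and holomorphic on $Y\times_TY$. This space is a covering of the algebraic set $Z^\circ\times_MZ^\circ$, and the function vanishes over the diagonal. By Lemma 2.1(a), it vanishes over every irreducible component that meets the diagonal.

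Suppose that a small loop around the branch locus carries one sheet of $Y\to T$ to another. The two sheets come together over the branch locus, so the pair lies over such a component. Hence $\tilde f$ takes the same values on both.

Since $T$ is simply connected, these loops generate the monodromy group. That group is transitive because $Y$ is connected. So $\tilde f$ is constant on the fibres, and it descends to a bounded holomorphic function on $T$ whose pull-back to $X_1$ is $f$. ∎

## References

[1] P. Aluffi, C. Faber. *Linear orbits of $d$-tuples of points in $\mathbb P^1$*, J. reine angew. Math. 445 (1993), 205–220.

[2] J. Athreya, A. Bufetov, A. Eskin, M. Mirzakhani. *Lattice point asymptotics and volume growth on Teichmüller space*, Duke Math. J. 161 (2012), 1055–1111.

[3] B. Berndtsson. *The extension theorem of Ohsawa–Takegoshi and the theorem of Donnelly–Fefferman*, Ann. Inst. Fourier 46 (1996), 1083–1094.

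[4] Z. Błocki. *Cauchy–Riemann meet Monge–Ampère*, Bull. Math. Sci. 4 (2014), 433–480.

[5] J.-P. Demailly. *Complex analytic and differential geometry*, Institut Fourier, Grenoble, 2012.

[6] G. Dethloff, S. Orevkov, M. Zaidenberg. *Plane curves with a big fundamental group of the complement*, arXiv:alg-geom/9607006.

[7] G. Dethloff, M. Zaidenberg. *Plane curves with hyperbolic and C-hyperbolic complements*, Ann. Scuola Norm. Sup. Pisa (4) 23 (1996), 749–778; arXiv:alg-geom/9501007.

[8] H. Donnelly, C. Fefferman. *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983), 593–618.

[9] B. Farb, D. Margalit. *A primer on mapping class groups*, Princeton Univ. Press, 2012.

[10] W. Fulton, R. MacPherson. *A compactification of configuration spaces*, Ann. of Math. 139 (1994), 183–225.

[11] Y. Imayoshi, M. Taniguchi. *An introduction to Teichmüller spaces*, Springer, 1992.

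[12] S. Krushkal. *The Green function of Teichmüller spaces with applications*, Bull. Amer. Math. Soc. 27 (1992), 143–147.

[13] F. Lárusson. *Holomorphic functions of slow growth on nested covering spaces of compact manifolds*, arXiv:math/9808042.

[14] V. Ya. Lin. *Liouville coverings of complex spaces, and amenable groups*, Math. USSR Sbornik 60 (1988), 197–216.

[15] V. Ya. Lin, M. Zaidenberg. *Liouville and Carathéodory coverings in Riemannian and complex geometry*, arXiv:alg-geom/9611020.

[16] H. Miyachi. *Pluripotential theory on Teichmüller space I: Pluricomplex Green function*, arXiv:1810.04339.

[17] S. Wolpert. *Geodesic length functions and the Nielsen problem*, J. Differential Geom. 25 (1987), 275–296.
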